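# Extreme center-outward quantile regions: limit shape and estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center-outward quantiles of a distribution on $\mathbb R^d$ are defined through its optimal transport map $F$ to the unit ball. Their behavior at extreme levels has been unknown, even for correlated normal or Student vectors. We show that $1-|F(x)|$ is asymptotically equal to an explicit integral of the density along the ray beyond $x$. This holds uniformly in the direction for a class of smooth densities with light or heavy tails. For regularly varying densities, the corresponding approximation of the extreme regions holds without any differentiability, and these regions are asymptotically inflated copies of one explicit set. This leads to an estimator that is consistent beyond the range of the data and requires no transport computation.

## 1. Introduction

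Under a spherically symmetric law, the most outlying fraction $p$ of the mass lies outside a ball, whose radius is a one-dimensional quantile. The center-outward quantiles of Chernozhukov et al. (2017) and Hallin et al. (2021) carry this picture over to other laws by optimal transport. The price is that the contours are no longer explicit. Already for a bivariate normal or Student distribution with correlated components, they have to be computed numerically.

Here we determine these contours when $p$ is small. Throughout, $d\ge2$ and $X$ is a random vector with law $P$ and a continuous, positive density $f$ on $\mathbb R^d$. Let $B$ be the open unit ball, $\Theta$ the unit sphere, $\lambda$ its surface measure and $\omega=\lambda(\Theta)$. The spherical uniform distribution $P_0$ has density $\omega^{-1}|y|^{1-d}$ on $B$. By McCann (1995), there is a unique convex function $\varphi$ with $\varphi(0)=0$ whose gradient $F=\nabla\varphi$ pushes $P$ forward to $P_0$. The map $F$ is the center-outward distribution function. Write
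$$
s(x)=1-|F(x)|,\qquad Q_p=\{x: s(x)\le p\}.
$$
Then $s(X)$ is uniform on $(0,1)$, so $s(x)$ is the center-outward $p$-value of the point $x$. The extreme region $Q_p$ has probability $p$, and its boundary is the quantile contour of order $1-p$.

For heavy tails we use regular variation of the density. Put $V(t)=\mathbb P(|X|>t)$.

**(a)** The function $V$ is regularly varying with index $-\alpha<0$, and for some positive, continuous function $\psi$ on $\Theta$,
$$
\lim_{t\to\infty}\ \sup_{w\in\Theta}\Big|\frac{t^df(tw)}{V(t)}-\alpha\psi(w)\Big|=0 .
$$

The function $\psi$ is the density of the spectral measure. Under (a), Cai, Einmahl and de Haan (2011) showed that the extreme level sets $\{f\le\beta\}$ are, up to a set of negligible relative probability, inflated copies of a fixed set determined by $\psi$. One can therefore estimate the shape from moderately large observations and inflate it to levels where there are no data. Our aim is to establish this principle for $Q_p$. The obstacle is that $Q_p$ is not given by a local property of $f$: it depends on the whole distribution through a Monge–Ampère equation.

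Tail approximations of this kind are available for halfspace depth [He and Einmahl (2017)] and for geometric quantiles [Girard and Stupfler (2017)]. For center-outward quantiles, less is known. Figalli (2018) proved regularity at fixed levels. Del Barrio, González-Sanz and Hallin (2020) showed that $F$ asymptotically preserves directions, which does not give the size of $s$. Beirlant et al. (2020) proposed risk measures and tail diagnostics based on the quantile regions, and Hallin and Konen (2024) studied high contours numerically. De Valk and Segers (2018) and Reber et al. (2026) obtained tail limits of transport plans between two regularly varying laws, and the latter paper names extreme quantile contours as a future goal. Their reference measure is heavy tailed, so their results do not apply to $P_0$. As far as we know, neither the limit shape of $Q_p$ nor a consistent estimator for $p$ of order $1/n$ has been found outside the spherical case.

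Section 2 contains the main result and Section 3 some explicit examples. The estimator is given in Section 4, and the proofs are in Section 5.

## 2. Main result

For $x\ne0$, write $w=x/|x|$ and define
$$
G(x)=\omega\int_{|x|}^\infty f(\rho w)\rho^{d-1}\,d\rho,\qquad \bar Q_p=\{x\neq 0:G(x)\le p\}.
$$
For small $p$, every ray carries the same mass in $\bar Q_p$, and $P(\bar Q_p)=p$. These are the isotropic return sets of Papastathopoulos et al. (2023), who point out similarities between their return sets and center-outward contours in examples. If $f$ is spherically symmetric, then $s=G$. We will show that the two functions agree asymptotically without any symmetry.

To include light tails, and to obtain a pointwise statement, we use a condition of von Mises type. Put $g=-\log f$, $\Lambda(x)=x\cdot\nabla g(x)$ and $\Pi_w=I-ww^T$.

**(b)** Outside some ball, $g$ is of class $C^3$ and, for constants $a\in(0,1]$ and $C_0\ge1$,
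$$
d+a\le\Lambda\le C_0\,g, \tag{b1}
$$
$$
|x|\,|\nabla g|+|x|^2\|D^2g\|\le C_0\Lambda, \tag{b2}
$$
$$
|x|^2\big(D^2g+d^{-1}\nabla g\nabla g^T\big)\ge aI-C_0\Pi_w . \tag{b3}
$$

**Theorem 1.** *If (a) or (b) holds, then*
$$
\liminf_{|x|\to\infty}\frac{s(x)}{G(x)}\ge1
\qquad\text{and}\qquad
\lim_{p\downarrow0}\frac{P(Q_p\triangle\bar Q_p)}{p}=0. \tag{1}
$$
*If (b) holds, then*
$$
\lim_{|x|\to\infty}\frac{1-|F(x)|}{G(x)}=1. \tag{2}
$$

Under (a), Karamata's theorem gives $G(x)\sim\omega\psi(w)V(|x|)$, uniformly in $w$. This identifies the set that has to be inflated. Define $U(t)=V^{-1}(1/t)$ and
$$
r_S(w)=(\omega\psi(w))^{1/\alpha},\qquad S=\{\rho w:\rho\ge r_S(w),\ w\in\Theta\},\qquad \widetilde Q_p=U(1/p)\,S .
$$

**Corollary 1.** *Assume (a) and let $\varepsilon\in(0,1)$. Then $P(Q_p\triangle\widetilde Q_p)/p\to0$ as $p\downarrow0$, and $Q_p\subset(1-\varepsilon)\widetilde Q_p$ for small $p$. If (b) also holds, then $(1+\varepsilon)\widetilde Q_p\subset Q_p$ for small $p$, and*
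$$
\lim_{p\downarrow0}\ \sup_{\theta\in\Theta}\Big|\frac{F^{-1}((1-p)\theta)}{U(1/p)}-(\omega\psi(\theta))^{1/\alpha}\theta\Big|=0. \tag{3}
$$

**Remark 1.** Condition (b) covers both kinds of tails. Suppose that (a) holds, that $f\in C^3$, and that $z\mapsto t^df(tz)/V(t)$ converges in $C^2$ near $\Theta$. Then $\Lambda\to d+\alpha$, the left sides of (b2) and (b3) are bounded, and the radial entry of the matrix in (b3) tends to $\alpha(d+\alpha)/d>0$. Hence (b) holds. This includes all multivariate Student distributions.

Next suppose that (b1) and (b2) hold, that $\Lambda\to\infty$, and that $D^2g+(2d)^{-1}\nabla g\nabla g^T\ge-C|x|^{-2}I$. Then (b3) follows, because $|x|\,|v\cdot\nabla g|\ge\Lambda/2$ for unit vectors $v$ close to $\pm w$. Thus (b) holds for every $g\in C^3$ with $cI\le D^2g\le CI$, in particular for all normal and skew-normal laws. It also holds for densities proportional to $\exp\{-(x^T\Sigma^{-1}x)^\beta\}$ with $\beta>0$.

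**Remark 2.** The limit set for density level sets has radial function proportional to $\psi^{1/(\alpha+d)}$, whereas here the exponent is $1/\alpha$. Center-outward regions thus react more strongly to the spectral density. Under (a) and (b), the volume of $\mathbb R^d\setminus Q_p$ is asymptotic to $d^{-1}U(1/p)^d\int r_S^d\,d\lambda$. The volumes considered by Beirlant et al. (2020) are therefore regularly varying in $1/p$, with index $d/\alpha$, without any symmetry assumption.

**Remark 3.** Under (a) alone we prove (1), but not the pointwise upper bound in (2). Spectral measures without a positive density are not covered. Example 3 shows that (a) cannot be replaced in Corollary 1 by regular variation of the measure $P$.

## 3. Examples

**Example 1 (normal distributions).** Put $|x|_\Sigma=(x^T\Sigma^{-1}x)^{1/2}$. For any centered elliptical law with scatter matrix $\Sigma$, a change of variable gives
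$$
G(x)=(\det\Sigma)^{-1/2}|w|_\Sigma^{-d}\ \mathbb P(|X|_\Sigma>|x|_\Sigma).
$$
For the bivariate normal distribution, (2) becomes
$$
1-|F(x)|\sim\frac{|x|^2}{\sqrt{\det\Sigma}\ \,x^T\Sigma^{-1}x}\,\exp\big(-\tfrac12x^T\Sigma^{-1}x\big).
$$
Let $E_p$ be the region $\{|x|_\Sigma\ge t\}$ with probability $p$. Comparing $E_p$ and $\bar Q_p$ ray by ray, we obtain from (1), for every elliptical law satisfying (a) or (b),
$$
\frac{P(Q_p\triangle E_p)}p\to\frac1\omega\int_\Theta\big|1-(\det\Sigma)^{-1/2}|w|_\Sigma^{-d}\big|\,d\lambda(w).
$$
The limit vanishes only in the spherical case. For $d=2$, equal scales and correlation $0.8$, it equals $2/3$.

**Example 2 (Student distributions).** With $\alpha$ degrees of freedom, $\psi(w)$ is proportional to $|w|_\Sigma^{-d-\alpha}$. So $r_S$ is proportional to $|w|_\Sigma^{-1-d/\alpha}$, and the axis ratio of the density contours is raised to the power $1+d/\alpha$. For the bivariate Cauchy law with equal scales and correlation parameter $0.8$, the ratio $3$ becomes $27$.

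Let $\kappa$ be the ratio of the largest to the smallest eigenvalue of $\Sigma$. In the plane of the corresponding axes, take the point of $\partial S$ at angle $\vartheta$ from the short axis. Its coordinate along that axis is proportional to
$$
1+\tfrac12\big\{(1+d/\alpha)(1-1/\kappa)-1\big\}\vartheta^2+O(\vartheta^4).
$$
By Corollary 1, if $\kappa>1+\alpha/d$, then all center-outward quantile regions of sufficiently high order are nonconvex, although the law is elliptical.

**Example 3 (regular variation of $P$ is not enough).** Let $f_0$ be the spherical Cauchy density and
$$
f(x)=f_0(x)\Big(1+\tfrac12\sum_{j\ge1}\chi_j(|x|)\sin(jw_1)\Big),
$$
where the $\chi_j$ are continuous, take values in $[0,1]$ and have disjoint compact supports moving to infinity. Then $f$ and $f_0$ have the same $V$. By the Riemann–Lebesgue lemma, both laws are regularly varying with uniform spectral measure.

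Choose the $\chi_j$ inductively. First let $\chi_j$ equal $1$ near infinity and omit the later terms. This density satisfies (b), so (2) provides a large $t_j$ with
$$
\big|s(x)/V(|x|)-1-\tfrac12\sin(jw_1)\big|<1/j\qquad\text{for } t_j\le|x|\le2t_j .
$$
By Lemma 1(ii) below, this inequality survives all changes of the density outside a sufficiently large ball. Cut off $\chi_j$ outside that ball and continue.

For the resulting $f$ and $p=V(t_j)$, the spectral measure would predict the region $\{|x|\ge t_j\}$. However, for large $j$ its subset $\{t_j\le|x|\le1.1\,t_j,\ \sin(jw_1)\ge1/2\}$ is disjoint from $Q_p$ and has probability at least $cp$, with $c>0$.

## 4. Application to estimation

Let $X_1,\dots,X_n$ be independent copies of $X$, with radii $R_i=|X_i|$ and directions $W_i=X_i/R_i$. We allow $p=p_n$ to be of order $1/n$ or smaller. By Corollary 1, only $U(1/p)$, $\alpha$ and $\psi$ have to be estimated, and for these we follow Cai, Einmahl and de Haan (2011).

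Let $\widehat\alpha$ estimate the tail index from the radii, and let $R_{n-k:n}$ be the $(k+1)$th largest radius. Let $K$ be continuous and nonincreasing on $[0,\infty)$, with $K(0)=1$ and $K=0$ on $[1,\infty)$. Put
$$
\widehat\psi_n(w)=\frac{c_h}k\sum_{i:\,R_i>R_{n-k:n}}K\Big(\frac{1-w\cdot W_i}h\Big),\qquad
c_h^{-1}=\int_\Theta K\Big(\frac{1-w\cdot v}h\Big)d\lambda(v).
$$
Our estimator of the extreme center-outward region is
$$
\widehat Q_n=\{\rho w:\rho\ge\widehat r_n(w),\ w\in\Theta\},\qquad
\widehat r_n(w)=R_{n-k:n}\Big(\frac{k\,\omega\,\widehat\psi_n(w)}{np}\Big)^{1/\widehat\alpha}.
$$

**Theorem 2.** *Assume (a) and that $t^\alpha V(t)$ has a finite, positive limit. Suppose that, as $n\to\infty$,*
$$
p\to0,\quad k\to\infty,\quad \frac kn\to0,\quad \frac{\log(np)}{\sqrt k}\to0,\quad h\to0,\quad \frac{k}{c_h\log k}\to\infty,
$$
*and $\sqrt k(\widehat\alpha-\alpha)=O_{\mathbb P}(1)$. Then*
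$$
\frac{P(\widehat Q_n\triangle Q_p)}p\xrightarrow{\mathbb P}0 .
$$
*If (b) also holds, then*
$$
\sup_{\theta\in\Theta}\frac{|\widehat r_n(\theta)\theta-F^{-1}((1-p)\theta)|}{|F^{-1}((1-p)\theta)|}\xrightarrow{\mathbb P}0 .
$$

The assumptions of the first statement are those used by Cai, Einmahl and de Haan (2011) for density level sets.

## 5. Proofs

We write $R=|x|$, $w=x/R$ and $y=F(x)=r\theta$ with $r=|y|$. Let $u=\varphi^*$ be the convex conjugate of $\varphi$. The positive constants $c$ and $C$ may change from line to line. We rely on two known results.

**(R1)** [Figalli (2018); del Barrio, González-Sanz and Hallin (2020).] The function $\varphi$ is $C^1$, the set $F^{-1}(0)$ is compact, and $F$ is a homeomorphism from its complement onto $B\setminus\{0\}$. In the Alexandrov sense, $\det D^2\varphi=\omega f|F|^{d-1}$.

**(R2)** [Caffarelli's regularity theory and Schauder estimates; see Figalli (2017).] Let $v$ be a convex function on an open convex set, whose Monge–Ampère measure has a density locally bounded away from $0$ and $\infty$. The set where $v$ agrees with a supporting affine function is either a single point or has no extreme point in the domain. In the first case, $v$ is $C^{1,\epsilon}$ near that point for some $\epsilon\in(0,1)$, and it is $C^{l+2,\epsilon}$ there if the density is $C^{l,\epsilon}$. The corresponding estimates depend only on the bounds for the density and on the inner and outer radii of a small section of $v$.

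We also use that Monge–Ampère measures converge weakly when the convex functions converge locally uniformly. The first lemma collects standard facts.

**Lemma 1.** (i) *We have $\varphi(x)/R\le w\cdot y\le1$, and $\varphi(x)/R\to1$ as $R\to\infty$. Hence $r\to1$ and $|w-\theta|\to0$.*

(ii) *Let $f_j$ be continuous, positive densities converging to $f$ in $L^1$. Then $\varphi_j\to\varphi$ and $F_j\to F$ locally uniformly. For every $\varepsilon>0$ there is an $R_1$ such that $\varphi_j(x)\ge(1-\varepsilon)R$ for all $R\ge R_1$ and all large $j$.*

*Proof.* Convexity and $\varphi(0)=0$ give $\varphi(x)\le x\cdot y$. Since $u$ is finite on $B$, we have $\varphi(x)\ge\varrho R-\max_{|y|=\varrho}u(y)$ for every $\varrho<1$. This proves (i).

The $\varphi_j$ are convex and $1$-Lipschitz. Along a locally uniformly convergent subsequence their gradients converge almost everywhere, so the gradient of the limit pushes $P$ to $P_0$. By uniqueness the limit is $\varphi$. Gradients of differentiable convex functions converge locally uniformly when the limit is differentiable. The last claim follows from (i), because $\varphi_j(x)/R$ is nondecreasing along rays. ∎

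We first treat condition (a). Step 1 below adapts a comparison of cones used by Figalli (2018) and del Barrio, González-Sanz and Hallin (2020). A projective change of variables turns the limit equation (7) into one of the boundary problems studied by Savin (2014) and Savin and Zhang (2018). We do not use their results, but the combination of compactness and a first-order maximum principle is in the spirit of Savin's work.

**Proposition 1.** *Under (a), $m:=\liminf_{R\to\infty}s(x)/G(x)\ge1$.*

*Proof.* Write $z=(z',z_d)\in\mathbb R^{d-1}\times\mathbb R$.

*Step 1: $m>0$.* Take $x$ with $R$ large, put $s=s(x)$ and choose coordinates with $\theta=e_d$. By (a), the set
$$
E=\{x+z:R\le z_d\le2R,\ |z'|\le R\sqrt s\}
$$
has probability at least $cV(R)s^{(d-1)/2}$. For $\eta\in F(E)$, monotonicity of $F$ gives $1-\eta_d\le s+\sqrt s\,|\eta'|$. Also $|\eta'|^2\le2(1-\eta_d)$, since $\eta\in B$. Hence $|\eta'|\le3\sqrt s$ and $1-\eta_d\le4s$, so that $P(E)\le Cs^{(d+1)/2}$. Therefore $s\ge cV(R)\ge cG(x)$.

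*Step 2: rescaling.* We may assume $m<\infty$. Take $x_j$ with $R_j=|x_j|\to\infty$ and $s_j/G(x_j)\to m$, where $s_j=s(x_j)$. For each $j$, use coordinates in which $F(x_j)=(1-s_j)e_d$. Define
$$
x_j(z)=x_j+R_j(\sqrt{s_j}\,z',\,z_d-1),\qquad
v_j(z)=\frac{\varphi(x_j(z))-\varphi(x_j)-F(x_j)\cdot(x_j(z)-x_j)}{R_js_j}.
$$
Then $v_j$ is convex and $C^1$, with $v_j\ge0=v_j(e_d)$. If $y=F(x_j(z))$, then $\nabla v_j(z)=(y'/\sqrt{s_j},\,1-(1-y_d)/s_j)$. With the concave function $\delta(\eta)=1-\eta_d-|\eta'|^2/2$, we get
$$
\delta(\nabla v_j(z))=\frac{1-|y|^2+(1-y_d)^2}{2s_j}\ge\frac{s(x_j(z))}{s_j}>0. \tag{4}
$$
Maximizing $\eta\cdot(z-\bar z)$ over $\{\delta\ge0\}$ yields
$$
v_j(z)\le v_j(\bar z)+(z_d-\bar z_d)+\frac{|z'-\bar z'|^2}{2(z_d-\bar z_d)}\qquad\text{if } z_d>\bar z_d. \tag{5}
$$
By Lemma 1(i), $|x_j(z)-z_dx_j|/R_j\to0$ locally uniformly. Hence (a), (R1), (4) and the definition of $m$ give, locally uniformly on $\{z_d>0\}$,
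$$
\delta(\nabla v_j)\ge z_d^{-\alpha}-o(1),\qquad
\det D^2v_j=\frac{\omega R_j^d\,f(x_j(z))\,|y|^{d-1}}{s_j}\to\frac\alpha m\,z_d^{-d-\alpha}. \tag{6}
$$

*Step 3: for some $b\in(0,1)$, a subsequence of $v_j(be_d)$ is bounded.* Suppose not. Then (5) shows that $v_j\to\infty$ uniformly on compact subsets of $\{z_d<1\}$, and that $v_j$ is locally uniformly bounded on $\{z_d>1\}$.

Let $D$ be the closed unit ball around $3e_d$. The sets $\nabla v_j(D)$ are uniformly bounded, and by (6) their volumes are bounded below. Along a subsequence, their convex hulls therefore contain a common ball with center $\eta_0$ and radius $2\varrho$. The conjugates satisfy $v_j^*\le C$ on $\nabla v_j(D)$, hence on this ball. It follows that
$$
v_j(z)-\eta\cdot z\ge\varrho|z|-C\qquad\text{for all } z \text{ and } |\eta-\eta_0|\le\varrho .
$$
Fix $N\ge2$. For such $\eta$ and $l\in[0,N]$, consider $\Psi(z)=v_j(z)-(\eta-le_d)\cdot(z-e_d)$. We have $\Psi(e_d)=0$, and $\Psi\ge\varrho|z|-C_1$ on $\{z_d\ge1-1/N\}$, with $C_1$ independent of $N$ and $j$. Put
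$$
D_N=\{z:z_d\ge1-1/N,\ |z|\le2+C_1/\varrho\}.
$$
Then $\Psi>0$ on the spherical part of $\partial D_N$. On the flat part, $\Psi\to\infty$ as $j\to\infty$, uniformly in $\eta$ and $l$. So for large $j$, the function $\Psi$ has an interior minimum in $D_N\subset D_2$, and $\eta-le_d\in\nabla v_j(D_2)$ for all these $\eta$ and $l$. The volume of $\nabla v_j(D_2)$ is thus eventually at least $cN$. Since $N$ is arbitrary, this contradicts (6).

*Step 4: the limit.* By Step 3 and (5), a subsequence of $v_j$ converges locally uniformly on $\{z_d>b\}$ to a convex function $v\ge0$ with $v(e_d)=0$. By (6),
$$
\det D^2v=\frac\alpha m\,z_d^{-d-\alpha},\qquad \delta(\eta)\ge z_d^{-\alpha}\quad\text{for }\eta\in\partial v(z). \tag{7}
$$
The inequality holds first at points of differentiability, and then for all subgradients because $\delta$ is concave.

Taking $\eta=0$ shows that $\{v=0\}$ is a closed convex subset of $\{z_d\ge1\}$. It contains no line, for otherwise all subgradients of $v$ would lie in a hyperplane. So it has an extreme point. By (R2), $\{v=0\}=\{e_d\}$ and $v$ is smooth near $e_d$.

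The function $W=\delta(\nabla v)-z_d^{-\alpha}$ is nonnegative and vanishes at $e_d$. There $\nabla v=0$ and $\nabla W=0$, so $v_{dd}=\alpha$ and $v_{id}=0$ for $i<d$. Let $(v^{il})=(D^2v)^{-1}$. Differentiating the equation gives $\sum v^{il}v_{ild}=-(d+\alpha)$ at $e_d$, and hence
$$
0\le\sum_{i,l}v^{il}W_{il}=(d+\alpha)-\sum_{i<d}v_{ii}-(\alpha+1).
$$
Thus $\sum_{i<d}v_{ii}\le d-1$, and the arithmetic–geometric mean inequality gives $\alpha/m=\det D^2v(e_d)\le\alpha$. ∎

From here through Proposition 4, assume (b). By (b1),
$$
(d+a)\log R-C\le g(x)\le CR^{C_0}\qquad\text{for large }R. \tag{8}
$$
By (R1) and repeated use of (R2), $\varphi$ is $C^4$ outside a ball, and $u$ is $C^4$ on an annulus $\{r_*<|y|<1\}$. There $x=\nabla u(y)$, and $H=D^2u(y)=(D^2\varphi(x))^{-1}$ satisfies
$$
\log\det H=g(x)-(d-1)\log r-\log\omega. \tag{9}
$$
Let $H_{\rm tan}$ be the restriction of the quadratic form $H$ to $\theta^\perp$, and let $t$ be its largest eigenvalue. Put $b=\nabla g(x)$ and, for functions $v$ of $y$,
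$$
Lv=\operatorname{tr}(H^{-1}D_y^2v)-b\cdot\nabla_yv .
$$
Then $Lv\le0$ at a local maximum of $v$. Functions of $x$ are regarded as functions of $y$ when $L$ is applied, but $\nabla$ and $D^2$ of such functions refer to $x$.

The main step is to show that $t\le(1+o(1))R$. The method is Pogorelov's maximum principle for second derivatives [see Figalli (2017)]. Second differences are used as in Caffarelli (2000), and the convexity of the $d$th root of the right-hand side as in Lions, Trudinger and Urbas (1986). Urbas (1991) obtained boundary regularity with infinite gradient for the prescribed Gauss curvature equation, which corresponds to a spherical Student density with two degrees of freedom.

**Lemma 2.** *For a $C^2$ function $\Gamma$ of $x$,*
$$
L\Gamma=\operatorname{tr}(HD^2\Gamma)-(d-1)r^{-1}\theta\cdot\nabla\Gamma. \tag{10}
$$
*Fix $y_0=r\theta$ and a unit vector $\tau\perp\theta$. Put $J=\tau\theta^T-\theta\tau^T$ and $T_J(y)=(Jy)^TH(y)Jy$. At $y_0$, with $\xi=rH\tau$,*
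$$
L(T_J-\varphi)\ge\xi^T\big(D^2g+d^{-1}bb^T\big)\xi-2|b||\xi|-d. \tag{11}
$$

*Proof.* Differentiating (9) gives $Lx_i=-(d-1)\theta_i/r$, and (10) follows by the chain rule. In particular, $L\varphi=1$.

Let $e=Jy_0=r\tau$ and $A=\partial_eH$. Differentiating (9) once and twice in the fixed direction $e$ gives, at $y_0$,
$$
\operatorname{tr}(H^{-1}A)=b\cdot\xi,\qquad
\operatorname{tr}(H^{-1}\partial_e^2H)=\operatorname{tr}\big[(H^{-1}A)^2\big]+\xi^TD^2g\,\xi+b\cdot Ae-(d-1).
$$
Moreover, $\nabla_yT_J=Ae+2J^T\xi$ and $D_y^2T_J=\partial_e^2H+2AJ+2J^TA+2J^THJ$. Put $\widetilde A=A+HJ+J^TH$. Since $\operatorname{tr}J^2=-2$,
$$
\operatorname{tr}\big[(H^{-1}\widetilde A)^2\big]=\operatorname{tr}\big[(H^{-1}A)^2\big]+4\operatorname{tr}(H^{-1}AJ)+2\operatorname{tr}(H^{-1}J^THJ)-4 .
$$
Therefore
$$
LT_J=\operatorname{tr}\big[(H^{-1}\widetilde A)^2\big]+4+\xi^TD^2g\,\xi-2b\cdot J^T\xi-(d-1).
$$
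The matrix $H^{-1}\widetilde A$ has real eigenvalues and trace $b\cdot\xi$, so the first term is at least $(b\cdot\xi)^2/d$. ∎

To use (11), we must know that a certain maximum is attained. This is arranged by changing the density far away. Quantities belonging to $f_j$ carry the index $j$.

**Lemma 3.** *There are continuous densities $f_j=c_je^{-g_j}$, with $c_j\to1$ and $g_j\ge g$, that have the following properties for large $j$.*

(i) *On every compact set, $g_j=g$ eventually. Outside a fixed ball, $g_j$ is $C^3$ and, with $C$ independent of $j$,*
$$
R|\nabla g_j|\le Cg_j,\qquad R^2\big(D^2g_j+d^{-1}\nabla g_j\nabla g_j^T\big)\ge\tfrac a2I-C_0\Pi_w. \tag{12}
$$

(ii) *We have $f_j\to f$ in $L^1$, and $\varphi_j\to\varphi$ in $C^2_{\rm loc}$ outside a fixed ball.*

(iii) *For each $j$, the function $r_j^2t_j-\varphi_j$ is bounded above as $R\to\infty$.*

*Proof.* Let $\Phi=e^{g/d}$, so that $D^2\Phi=d^{-1}\Phi\,(D^2g+d^{-1}\nabla g\nabla g^T)$. Choose $R_0$ such that (b) holds and $\Phi\ge4$ for $R\ge R_0$. Put $Z_j(x)=\exp(R^N/j)$, with $N>C_0$ an even integer. Let $\vartheta$ be smooth and convex with $\vartheta(z)=|z|$ for $|z|\ge1$. Define
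$$
\Phi_j=\tfrac12\big(\Phi+Z_j+\vartheta(\Phi-Z_j)\big)\quad\text{for }R\ge R_0,\qquad \Phi_j=\Phi\quad\text{for }R<R_0,
$$
and $g_j=d\log\Phi_j$. Then $\Phi_j\ge\Phi$, with equality on any compact set for large $j$. By dominated convergence, $c_j\to1$ and $f_j\to f$ in $L^1$. By (8), $\Phi_j=Z_j$ near infinity.

For $R\ge R_0$ there is a weight $\pi(x)\in[0,1]$ with
$$
\nabla\Phi_j=\pi\nabla\Phi+(1-\pi)\nabla Z_j,\qquad D^2\Phi_j\ge\pi D^2\Phi+(1-\pi)D^2Z_j .
$$
Where $\Phi$ or $Z_j$ has positive weight, it is at least $3$ and lies in $[\Phi_j/2,\Phi_j]$. Also $R|\nabla Z_j|=NZ_j\log Z_j$ and $R^2D^2Z_j\ge(Z_j\log Z_j)I$. Together with (b), this gives (i).

Outside a ball, $\varphi$ is strictly convex and $|F|$ is bounded below. By Lemma 1(ii), small sections of $\varphi_j$ there converge to those of $\varphi$, and $\det D^2\varphi_j=\omega c_jf|F_j|^{d-1}$ on them. Thus (R2) gives local $C^{1,\epsilon}$ bounds, and then local $C^{2,\epsilon}$ bounds, uniformly in $j$. This proves (ii).

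For (iii), fix $j$ and drop it from $u$ and $Z$. All moments of $f_j$ are finite, so $\nabla u\in L^{d+1}(B)$. By Morrey's inequality, $u$ extends continuously to $\bar B$. Choose $r_0\in(1/2,1)$ such that, on $\{r_0^2\le|y|<1\}$, the function $u$ is $C^4$, $|\nabla u|^N\ge3j$, and
$$
(\det D^2u)^{1/d}=\zeta(y)Z(\nabla u),\qquad \zeta(y)=(\omega c_j|y|^{d-1})^{-1/d}.
$$
Let $\varrho\in(r_0,1)$, let $O$ be a rotation and put $v(y)=u(\varrho Oy)$ for $r_0\le|y|\le1$. With $z=\nabla u(\varrho Oy)$,
$$
(\det D^2v)^{1/d}=\varrho^{1+1/d}\zeta(y)Z(z)>\zeta(y)Z(\varrho z)=\zeta(y)Z(\nabla v),
$$
because $\log\{Z(z)/Z(\varrho z)\}\ge3(1-\varrho)>(1+1/d)\log(1/\varrho)$. Now $\det^{1/d}$ is concave and $Z$ is convex. So the same strict inequality holds for the average $\bar v$ of the two functions $v$ with $O=e^{\pm lJ}$, where $J$ is antisymmetric and $\|J\|\le1$.

Consequently, $\bar v-u$ has no local maximum in $\{r_0<|y|<1\}$. Its radial derivative tends to $-\infty$ as $|y|\to1$, by Lemma 1(i). Its maximum over the closed annulus is therefore attained on $\{|y|=r_0\}$. Let $\varrho\uparrow1$, divide by $l^2/2$ and let $l\to0$. We obtain
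$$
(Jy)^THJy+x\cdot J^2y\le C_j\qquad\text{for } r_0\le|y|<1,
$$
uniformly in $J$. Taking $J$ as in Lemma 2, with $\tau$ a top eigenvector of $H_{\rm tan}$, gives $r^2t\le x\cdot y+C_j=\varphi_j(x)+u(y)+C_j$. Since $u$ is bounded, (iii) follows. ∎

**Proposition 2.** *With $\gamma=1-a/(2d)$, we have $r^2t\le\varphi(x)+CR^\gamma$ for large $R$. In particular, $t\le(1+o(1))R$.*

*Proof.* By Lemma 3(ii), it suffices to prove the bound for $f_j$ on a region $\{R\ge R_1\}$, with $R_1$ and $C$ independent of the large index $j$. We drop this index. The factor $c_j$ only changes the constant in (9), so Lemma 2 applies. By Lemma 1, choosing $R_1$ large makes $1-\varphi/R$, $1-r$ and $|w-\theta|$ as small as we wish on $\{R\ge R_1\}$, uniformly in large $j$. By (8) and (9),
$$
\operatorname{tr}H\ge d(\det H)^{1/d}\ge ce^{g/d}\ge cR^{1+a/d}. \tag{13}
$$

Put $M=8C_0+1$, $\kappa=\gamma(1-\gamma)$ and $E(x)=\varphi^{M+\gamma}R^{-M}$. Then $E$ is comparable to $R^\gamma$. Write $z=R\nabla\log E=(M+\gamma)Ry/\varphi-Mw$. Formula (10) gives
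$$
\frac{LE}E=-\frac{\operatorname{tr}(H\mathcal N)}{R^2}+O(1/R),\qquad
\mathcal N=M(I-2ww^T)+(M+\gamma)\frac{R^2}{\varphi^2}yy^T-zz^T .
$$
If $y=w=\theta$ and $\varphi=R$, then $\mathcal N=M\Pi_\theta+\kappa\theta\theta^T$. So for $R_1$ large, $\mathcal N\ge(M-1)\Pi_\theta+\frac\kappa2I$. The term $O(1/R)$ is absorbed by means of (13), and we find
$$
\frac{LE}E\le-\frac{8C_0t+(\kappa/4)\operatorname{tr}H}{R^2}. \tag{14}
$$

Let $Y=r^2t-\varphi$ and $m=\sup_{R\ge R_1}Y/E$. We must bound $m$ independently of $j$, and may assume $m>0$. By Lemma 3(iii), the supremum is attained. On $\{R=R_1\}$, the ratio is bounded uniformly in $j$ by Lemma 3(ii).

Suppose that it is attained at a point with $R>R_1$. Let $\tau$ be a top eigenvector of $H_{\rm tan}$ there, and take $J$ as in Lemma 2. For all $y$ we have $Jy\perp y$ and $|Jy|\le|y|$, so $T_J\le r^2t$, with equality at our point. Hence $T_J-\varphi-mE$ has a local maximum there, and
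$$
L(T_J-\varphi)\le Y\,LE/E. \tag{15}
$$
On the other hand, $|\Pi_\theta\xi|=rt\le t$, so
$$
C_0|\Pi_w\xi|^2\le2C_0t^2+2C_0|w-\theta|^2|\xi|^2\le2C_0t^2+\tfrac a4|\xi|^2 .
$$
By (12), $2|b||\xi|\le\frac a4|\xi|^2/R^2+Cg^2$. Moreover $t\le2(Y+R)$, which implies $t^2\le4tY+4R^2$. Inserting these bounds and (12) in (11), we get
$$
L(T_J-\varphi)\ge-2C_0t^2/R^2-Cg^2\ge-8C_0tY/R^2-Cg^2 .
$$
Comparison with (14) and (15) gives $Y\operatorname{tr}H\le CR^2g^2$. By (13) and the lower bound in (8),
$$
Y\le CR^2g^2e^{-g/d}\le CR^{\gamma}.
$$
Thus $m\le C$. ∎

We return to the original density. Put $\sigma(x)=R^df(x)$. By (b1) and (8), $\sigma\Lambda\to0$, and hence $\sigma\to0$.

**Lemma 4.** *For large $R$, the function $G$ is $C^2$, with $G=\omega\sigma\beta$ and $\nabla G=-\omega\sigma\mathbf v$, where*
$$
x\cdot\mathbf v=1,\qquad \beta+R|\nabla\beta|+R|\mathbf v|+R^2\|D\mathbf v\|\le C .
$$
*In particular, $G(x)\to0$ as $R\to\infty$.*

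*Proof.* Let $\ell=-\log\sigma$ and $\Lambda_0=x\cdot\nabla\ell=\Lambda-d\ge a$. By (b1) and (b2), $R|\nabla\ell|+R^2\|D^2\ell\|\le C\Lambda_0$. For $\rho\ge1$, put $\Delta=\ell(\rho x)-\ell(x)$. Then $d\Delta=\Lambda_0(\rho x)\,d\rho/\rho$ and $\Delta\ge a\log\rho$. Integrating the $\rho$-derivative of $\nabla_x\Delta=\rho\nabla\ell(\rho x)-\nabla\ell(x)$ gives $|\nabla_x\Delta|\le C\Delta/R$.

Since $G(x)=\omega\int_1^\infty\sigma(\rho x)\,d\rho/\rho$, we have
$$
\beta=\int_1^\infty e^{-\Delta}\,\frac{d\rho}\rho,\qquad \mathbf v=\int_1^\infty e^{-\Delta}\,\nabla\ell(\rho x)\,d\rho .
$$
Thus $x\cdot\mathbf v=\int_0^\infty e^{-\Delta}d\Delta=1$. Differentiating under the integral sign bounds each of the four terms by $C\int_0^\infty(1+\Delta)e^{-\Delta}d\Delta$. All these integrals converge locally uniformly in $x$, which justifies the differentiations. ∎

**Proposition 3.** *We have $\limsup_{R\to\infty}s(x)/G(x)\le1$.*

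*Proof.* Write $H_{\theta\theta}=\theta^TH\theta$. Since $\det H\le H_{\theta\theta}t^{d-1}$, equation (9) and Proposition 2 give
$$
H_{\theta\theta}\ge(1-o(1))\frac R{\omega\sigma},\qquad\text{and hence}\qquad \frac t{H_{\theta\theta}}\to0 .
$$
Also $|\Pi_\theta H\theta|\le(tH_{\theta\theta})^{1/2}$, because $H$ is positive definite. By Lemmas 1 and 4, uniformly in $\theta$ as $r\to1$,
$$
-\frac d{dr}G(\nabla u(r\theta))=\omega\sigma\,\mathbf v\cdot H\theta\ge\frac{\omega\sigma}R\Big((1-o(1))H_{\theta\theta}-C(tH_{\theta\theta})^{1/2}\Big)\ge1-o(1).
$$
Integration from $r$ to $1$ gives $G(x)\ge(1-o(1))(1-r)$. ∎

**Proposition 4.** *We have $\liminf_{R\to\infty}s(x)/G(x)\ge1$.*

*Proof.* Fix $c_0\in(0,1)$. For $\eta\in(0,1)$ and $A>0$, put
$$
\chi(x)=\frac{c_0R^\eta}{A+R^\eta},\qquad \Gamma=\chi G .
$$
We claim that there are $\eta$ and $R_1$, independent of $A$, such that $r+\Gamma$ has no local maximum in $\{R>R_1\}$. Below, $\mathcal E$ denotes quantities bounded in absolute value by $C\eta+o(1)$ as $R\to\infty$, uniformly in $A$. We take $\eta$ small and $R$ large.

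By Lemma 4, $\nu:=-\nabla\Gamma=\omega f\,\mathbf m$, where $\mathbf m=\chi R^d(\mathbf v-\beta\nabla\log\chi)$. We have $R|\nabla\log\chi|+R^2\|D^2\log\chi\|\le C\eta$, and the radial component of $R^d\mathbf v$ is exactly $R^{d-1}$. Since $|w-\theta|\to0$, it follows that
$$
\theta\cdot\mathbf m=\chi R^{d-1}(1+\mathcal E),\qquad
\theta^T(D\mathbf m)\theta=\chi R^{d-2}(d-1+\mathcal E),\qquad
|\mathbf m|+R\|D\mathbf m\|\le C\chi R^{d-1}.
$$
Put $\mu=\theta\cdot\nu>0$. From $D^2\Gamma=\omega f(\mathbf m b^T-D\mathbf m)$ and (b2), we obtain
$$
|\nu|\le C\mu,\qquad
\frac{\theta^T(D^2\Gamma)\theta}\mu=b\cdot\theta-\frac{d-1+\mathcal E}R,\qquad
\|D^2\Gamma\|\le\frac{C\sigma\Lambda}{R^2}. \tag{16}
$$

Suppose that $r+\Gamma$ has a local maximum. Its $y$-gradient vanishes there, so $H\nu=\theta$. The form $H'=H-\theta\theta^T/\mu$ agrees with $H$ on $\theta^\perp$ and satisfies $H'\nu=0$. Since $|\nu|\le C\mu$, we get $\|H'\|\le Ct\le CR$ by Proposition 2. Hence $\operatorname{tr}(H'D^2\Gamma)=o(1/R)$. The last term in (10) equals $(d-1)\mu/r>0$, so (16) yields
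$$
L\Gamma\ge b\cdot\theta-\frac{d-1+\mathcal E}R .
$$

Next, $\theta^TH^{-1}\theta=\mu$, so by (9), $\det H_{\rm tan}=\mu\det H=r^{1-d}\,\theta\cdot\mathbf m$. The tangential block of $H^{-1}$ dominates $H_{\rm tan}^{-1}$. By the arithmetic–geometric mean inequality,
$$
Lr=r^{-1}\operatorname{tr}(H^{-1}\Pi_\theta)-b\cdot\theta\ge(d-1)(\theta\cdot\mathbf m)^{-1/(d-1)}-b\cdot\theta .
$$
Adding the two estimates and using $\chi\le c_0$, we arrive at
$$
0\ge R\,L(r+\Gamma)\ge(d-1)c_0^{-1/(d-1)}(1+\mathcal E)-(d-1+\mathcal E).
$$
This is impossible for small $\eta$ and large $R$, which proves the claim.

Now choose $A$ so large that $r+\Gamma\le1$ on $\{R=R_1\}$. Since $r+\Gamma\to1$ at infinity, the claim implies $r+\Gamma\le1$ on $\{R\ge R_1\}$. Thus $s\ge\chi G$ there, and $\liminf s/G\ge c_0$. Finally, let $c_0\uparrow1$. ∎

*Proof of Theorem 1.* Propositions 1 and 4 give the first part of (1), and Propositions 3 and 4 give (2). Since $s$ is continuous and positive, $Q_p$ leaves every compact set as $p\downarrow0$. So for every $\varepsilon>0$, we have $Q_p\subset\bar Q_{(1+\varepsilon)p}$ for small $p$. The sets $Q_p$ and $\bar Q_p$ both have probability $p$ and lie in a set of probability $(1+\varepsilon)p$. Hence $P(Q_p\triangle\bar Q_p)\le2\varepsilon p$. ∎

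*Proof of Corollary 1.* For every $\varrho>0$, regular variation of $V$ gives
$$
G\big(\varrho\,U(1/p)\,r_S(w)\,w\big)/p\to\varrho^{-\alpha},
$$
uniformly in $w$. Integrating over $\Theta$, we get
$$
P(\varrho\widetilde Q_p)/p\to\varrho^{-\alpha}. \tag{17}
$$
Since $G$ decreases along rays, the two inclusions follow from (1) and (2), respectively. The first inclusion and (17) give $P(Q_p\triangle\widetilde Q_p)/p\to0$, as in the preceding proof.

For $x=F^{-1}((1-p)\theta)$, relation (2) reads $\omega\psi(w)V(R)\sim p$. Thus $R\sim U(1/p)r_S(w)$ uniformly in $\theta$. Together with $|w-\theta|\to0$, this is (3). ∎

*Proof of Theorem 2.* Under the stated assumptions, Proposition 2 of Cai, Einmahl and de Haan (2011) says that $\sup_\Theta|\widehat\psi_n-\psi|\to0$ in probability. Furthermore,
$$
\frac{R_{n-k:n}}{U(n/k)}\xrightarrow{\mathbb P}1,\qquad
\Big(\frac k{np}\Big)^{1/\widehat\alpha-1/\alpha}\xrightarrow{\mathbb P}1,\qquad
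\frac{U(n/k)}{U(1/p)}\Big(\frac k{np}\Big)^{1/\alpha}\to1 .
$$
The first relation is the consistency of intermediate order statistics. The second holds because $\log(k/(np))=o(\sqrt k)$, and the third because $t^\alpha V(t)$ converges. Hence
$$
\sup_{w\in\Theta}\Big|\frac{\widehat r_n(w)}{U(1/p)\,r_S(w)}-1\Big|\xrightarrow{\mathbb P}0. \tag{18}
$$
For every $\varepsilon\in(0,1)$, we therefore have $(1+\varepsilon)\widetilde Q_p\subset\widehat Q_n\subset(1-\varepsilon)\widetilde Q_p$ with probability tending to one. By (17), $P(\widehat Q_n\triangle\widetilde Q_p)/p\to0$ in probability, and Corollary 1 gives the first statement. The second follows from (18) and (3). ∎
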